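\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Ah}{\widehat{\mathcal A}}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\Bh}{\widehat{\mathcal B}}
\newcommand{\Bt}{\widetilde{\mathcal B}}
\newcommand{\om}{\omega}
\newcommand{\Sc}{\Sigma^{\mathtt c}}
\newcommand{\Dc}{\Delta^{\mathtt c}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cop}{Cop}
\DeclareMathOperator{\Dom}{Dom}

\title[Interpretations without uniformity or functoriality]{Interpretations without Uniformity or Functoriality}
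\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Computable and Borel functors between the copies of two countable structures are known to come from interpretations. We determine what happens when uniformity, measurability and functoriality are all dropped. Consider an arbitrary map from copies of $\B$ to copies of $\A$ that does not raise Turing degrees and that preserves $X$-computable isomorphism for every $X$. We show that it is given by an effective interpretation with parameters, followed by a Fra\"iss\'e limit. The same holds at each level of the hyperarithmetic hierarchy. The limit cannot be omitted in general, but it can be when the map is a functor, however non-uniform. As a consequence, two rigid structures have the same computable isomorphism types relative to all oracles if and only if they are effectively bi-interpretable with parameters.
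\end{abstract}

\maketitle

\section{Introduction}

A standard way to transfer results in computable structure theory is to turn each copy of a structure $\B$ into a copy of a structure $\A$. One checks that the new copy is computable from the old one, and that $X$-computably isomorphic copies go to $X$-computably isomorphic copies. When this gives a bijection between $X$-computable isomorphism types, the two structures have the same degree spectrum, the same computable dimension, the same degree of categoricity, and so on. Hirschfeldt, Khoussainov, Shore and Slinko \cite{HKSS} used codings with these properties to show that several classes of structures are universal.

Montalb\'an \cite{Mon} proposed effective bi-interpretability as the syntactic reason behind such results. Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite{HMMM} proved that effective interpretations correspond to computable functors. Harrison-Trainor, Miller and Montalb\'an \cite{HMM} extended the correspondence through the Borel hierarchy. Chen \cite{Chen} treated Borel functors between classes of structures, and Rossegger \cite{Ros} studied functors given by enumeration operators. All of these theorems assume much more than the transfer arguments use. The map on copies must be given by a single operator, so must the map on isomorphisms, and composition must be preserved. They leave open whether interpretations are the only possible reason for two structures to behave alike, or just a convenient one. See \cite{Mel} for a recent discussion of the competing notions of coding.

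In this paper we remove these assumptions. We allow the copy of $\A$ to be chosen separately for each copy of $\B$, by any means, and we only ask that isomorphisms of the right complexity exist. Our main result (Theorem \ref{thm:main}) is that every such map is syntactic once finitely many parameters are named. What is defined in $\B$ need not be the set of elements of $\A$. It is the set of orbits of tuples of $\A$ under a group of automorphisms, and $\A$ is recovered from it as a Fra\"iss\'e limit. For functors the group is trivial, and we obtain ordinary interpretations (Theorem \ref{thm:functor}) and bi-interpretations (Theorem \ref{thm:bi}). This gives a converse to the transfer theorems (Corollary \ref{cor:rigid}).

Some hypothesis on isomorphisms is necessary. Kalimullin \cite{Kal} showed that every copy of $\B$ may compute a copy of $\A$ without there being a uniform way to do so, even with parameters. Uniformity alone does not yield an interpretation either \cite{Kal,Stu}. Our theorem says that invariance implies uniformity, as Steel's conjecture \cite{Ste} predicts for functions on the Turing degrees. Here the implication can be proved because invariance for all oracles lets us pass from an arbitrary copy to a generic one and back.

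The method is forcing over a structure, due to Ash, Knight, Manasse and Slaman \cite{AKMS} and Chisholm \cite{Chi}. From \cite{HMM} we take the idea of comparing two generic copies and identifying names that are forced to correspond. There functoriality makes this identification an equivalence relation on elements. Without functoriality it is not one, and we show that its transitive closure on tuples is a back-and-forth system.

\subsection{Orbit interpretations}

Languages are computable and relational, apart from finitely many named parameters. Structures have domain $\om$ and are identified with their atomic diagrams. We write $\Iso(\B)$ for the category of copies of $\B$ and isomorphisms between them. Throughout, $\alpha\geq1$ is a computable ordinal. A subset of $\B^{<\om}\times\om$ is \emph{$\Sc_\alpha$-definable} if its sections are defined by a computable sequence of computable infinitary $\Sigma_\alpha$ formulas; see \cite{AK}. Relations on such sets are coded in the same form. A \emph{literal} is an atomic or negated atomic formula, equality included. Everything below relativizes to an oracle.

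A \emph{$\Dc_\alpha$ interpretation} $\I$ of $\A$ in $\B$ consists of a $\Sc_\alpha$-definable set $\Dom\subseteq\B^{<\om}\times\om$ and a surjection $e\colon\Dom\to\A$ under which the preimages of the literals are uniformly $\Sc_\alpha$-definable. Tagging each member of $\Dom$ with a witness makes the domain $\Dc_\alpha$, so this agrees with \cite{HMM}. For $\alpha=1$ it is an \emph{effective} interpretation. We write $F_\I$ for the induced functor. We now replace elements by orbits.

\begin{definition}\label{def:system}
A \emph{type system} consists of a set $D$ of \emph{codes}, each with a length $|d|\in\om$, a relation $d\to_\sigma d'$ for maps $\sigma\colon|d'|\to|d|$, and a relation $d\vdash\ell$ for literals $\ell$ in $|d|$ variables. A \emph{realization} of it is a structure $\A$ with a relation ``$\bar a$ realizes $d$'', between tuples and codes of equal length, such that:
\begin{itemize}
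\item[(R1)] Every tuple realizes some code, and every code is realized.
\item[(R2)] If $\bar a$ realizes $d$, then $\bar a\circ\sigma$ realizes $d'$ if and only if $d\to_\sigma d'$, and $\A\models\ell(\bar a)$ if and only if $d\vdash\ell$.
\item[(R3)] If $\bar a$ realizes $d$ and $d'\to_\iota d$, where $\iota$ is the inclusion map, then $\bar a$ is an initial segment of a tuple realizing $d'$.
\end{itemize}
A \emph{$\Sc_\alpha$ orbit interpretation} of $\A$ in $\B$ is a type system that has a realization on $\A$, and for which $D\subseteq\B^{<\om}\times\om$, the length function, $\to$ and $\vdash$ are $\Sc_\alpha$-definable in $\B$.
\end{definition}

By a back-and-forth argument, the tuples realizing a given code form an orbit of the group of automorphisms of $\A$ that preserve realization. The algebraic closure of a field is the example to keep in mind. A code lists the successive minimal polynomials of a tuple, and the group is the absolute Galois group.

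An orbit interpretation $\Sy$ defines a type system in every copy $\Bh$ of $\B$. In Section \ref{sec:real} we build a $\Delta^0_\alpha(\Bh)$ realization of it, which we call $F_\Sy(\Bh)$.

\subsection{Constructions and functors}

\begin{definition}\label{def:construction}
A \emph{$\Delta^0_\alpha$ construction} from $\B$ to $\A$ is any function $f$ from copies of $\B$ to copies of $\A$ such that:
\begin{itemize}
\item[(C1)] $f(\Bh)$ is $\Delta^0_\alpha(\Bh)$ for every $\Bh$.
\item[(C2)] For every isomorphism $h\colon\Bh\to\Bt$, some isomorphism $f(\Bh)\to f(\Bt)$ is $\Delta^0_\alpha(\Bh\oplus h\oplus\Bt)$.
\end{itemize}
\end{definition}

The indices in (C1) and (C2) may depend arbitrarily on the copies and on $h$. In particular, $f$ need not be Baire-measurable.

\begin{theorem}\label{thm:main}
Let $f$ be a $\Delta^0_\alpha$ construction from $\B$ to $\A$. There are a tuple $\bar b$ and a $\Sc_\alpha$ orbit interpretation $\Sy$ of $\A$ in $(\B,\bar b)$ such that, for every copy $(\Bh,\bar c)$ of $(\B,\bar b)$, there is a $\Delta^0_\alpha(\Bh)$ isomorphism from $f(\Bh)$ to $F_\Sy(\Bh,\bar c)$.

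Conversely, if $\Sy$ is a $\Sc_\alpha$ orbit interpretation of $\A$ in $(\B,\bar b)$, then $F_\Sy$ is a $\Delta^0_\alpha$ construction from $(\B,\bar b)$ to $\A$, and both {\rm(C1)} and {\rm(C2)} are witnessed by $\Delta^0_\alpha$ operators.
\end{theorem}

Ordinary interpretations do not suffice here (Proposition \ref{prop:example}). They do suffice for functors. Call a functor $F\colon\Iso(\B)\to\Iso(\A)$ \emph{pointwise $\Delta^0_\alpha$} if each $F(\Bh)$ is $\Delta^0_\alpha(\Bh)$ and each $F(h)$, for $h\colon\Bh\to\Bt$, is $\Delta^0_\alpha(\Bh\oplus h\oplus\Bt)$.

\begin{theorem}\label{thm:functor}
Let $F\colon\Iso(\B)\to\Iso(\A)$ be a pointwise $\Delta^0_\alpha$ functor. There are a tuple $\bar b$ and a $\Dc_\alpha$ interpretation $\I$ of $\A$ in $(\B,\bar b)$ such that, for every copy $(\Bh,\bar c)$ of $(\B,\bar b)$, there is a $\Delta^0_\alpha(\Bh)$ isomorphism from $F(\Bh)$ to $F_\I(\Bh,\bar c)$.
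\end{theorem}

These isomorphisms cannot always be natural, because $F$ need not be continuous on $\Aut(\B)$. For instance, let $\B$ consist of infinitely many named pairs, and let $\A$ consist of one pair and infinitely many named points. A discontinuous homomorphism $(\mathbb Z/2)^\om\to\mathbb Z/2$ extends to a pointwise computable functor from $\B$ to $\A$.

We say that $\A$ and $\B$ are \emph{effectively bi-interpretable with parameters} if there are effective interpretations with parameters, $e$ of $\A$ in $\B$ and $e'$ of $\B$ in $\A$, such that the graphs of $e'\circ\tilde e$ and $e\circ\tilde e'$ are $\Sc_1$-definable with parameters in $\B$ and $\A$ respectively. The tilde denotes the induced map on tuples. Let $\Iso_X(\B)$ be the category of $X$-computable copies of $\B$ and $X$-computable isomorphisms.

\begin{theorem}\label{thm:bi}
Suppose that a functor $F\colon\Iso(\B)\to\Iso(\A)$ restricts, for every $X$, to an equivalence of categories from $\Iso_X(\B)$ to $\Iso_X(\A)$. Then $\A$ and $\B$ are effectively bi-interpretable with parameters.
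\end{theorem}

Let $\Cop_X(\B)$ be the set of $X$-computable copies of $\B$ modulo $X$-computable isomorphism. If $X\leq_TY$, there is an obvious map $\Cop_X(\B)\to\Cop_Y(\B)$. We say that $\A$ and $\B$ \emph{have the same computable isomorphism types} if there are bijections $\beta_X\colon\Cop_X(\B)\to\Cop_X(\A)$ commuting with these maps. Choosing $f(\Bh)$ in the class $\beta_{\Bh}([\Bh])$ gives a $\Delta^0_1$ construction that induces every $\beta_X$. So by Theorem \ref{thm:main}, the bijections and their inverses always come from orbit interpretations with parameters. For rigid structures we can say more.

\begin{corollary}\label{cor:rigid}
Two rigid structures have the same computable isomorphism types if and only if they are effectively bi-interpretable with parameters.
\end{corollary}

We give two further applications. By \cite{HMM}, continuous isomorphisms of automorphism groups come from infinitary bi-interpretations, and by \cite{EH} abstract isomorphisms need not. Preservation of Turing degrees can take the place of continuity, at the cost of parameters.

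\begin{corollary}\label{cor:groups}
Let $H\colon\Aut(\B)\to\Aut(\A)$ be an abstract isomorphism. Suppose that for some $Z$ we have $H(x)\oplus Z\equiv_Tx\oplus Z$ for all $x$. Then $\A$ and $\B$ are infinitarily bi-interpretable with parameters.
\end{corollary}

Borel reductions in the sense of Friedman and Stanley \cite{FS} are not required to be functors. When the target has a Borel isomorphism relation, they too are syntactic.

\begin{corollary}\label{cor:borel}
Let $\mathbb K$ and $\mathbb K'$ be Borel classes of structures, closed under isomorphism, and suppose that isomorphism on $\mathbb K'$ is Borel. Let $f\colon\mathbb K\to\mathbb K'$ be a Borel map that preserves isomorphism. Then a single list of $L_{\om_1\om}$ formulas without parameters defines, in every $\B\in\mathbb K$, an orbit interpretation of $f(\B)$.
\end{corollary}

Two things are not achieved here. For non-rigid structures with the same computable isomorphism types, we describe the two directions separately and not by one symmetric object. We also prove nothing about abstract isomorphisms of automorphism groups that fail to preserve degrees.

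\section{Realizations}\label{sec:real}

The following is an effective form of Fra\"iss\'e's theorem; compare \cite{CHMM}. Call a realization \emph{$X$-effective} if the structure is $X$-computable and the realization relation is $X$-c.e.

\begin{lemma}\label{lem:fraisse}
Suppose that a type system is c.e.\ in $X$ and has an infinite realization.
\begin{enumerate}
\item It has an $X$-effective realization, which can be found uniformly.
\item Any two $X$-effective realizations are $X$-computably isomorphic, uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an infinite realization $\A$. For (1), we build codes $d_0,d_1,\dots$ of injective tuples, of strictly increasing lengths, with $|d_0|=0$ and $d_{s+1}\to_\iota d_s$. We regard a tuple $\bar n$ of numbers below $|d_s|$ as a map into $|d_s|$. We declare that $\bar n$ realizes $d$ if $d_s\to_{\bar n}d$ for some $s$, and we read the diagram of our structure off the literals of the $d_s$. By (R2) in $\A$, these definitions do not depend on $s$, they satisfy (R2), and every tuple realizes a code.

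Whenever we see that $\bar n$ realizes $d$ and that $d'\to_\iota d$, we add the triple $(\bar n,d,d')$ to a queue. To attend to it at stage $s$, we search for a code $d_{s+1}$ as above with $d_{s+1}\to_\tau d'$ for some $\tau$ extending $\bar n$. Such a code exists. Indeed, let $\bar a$ realize $d_s$ in $\A$. By (R3), $\bar a\circ\bar n$ extends to a tuple realizing $d'$. Append to $\bar a$ the new entries of that tuple and one more element, and take a code of the result. This secures (R3). The case of the empty tuple shows that every code is realized.

For (2), consider the pairs of tuples, one from each realization, that realize a common code. This family is $X$-c.e.\ and contains the pair of empty tuples. By (R1)--(R3) it consists of partial isomorphisms and has the back-and-forth property.
\end{proof}

Let $\Sy$ be a $\Sc_\alpha$ orbit interpretation. The system it defines in a copy $\Bh$ is $\Sigma^0_\alpha(\Bh)$, that is, c.e.\ in the complete $\Delta^0_\alpha(\Bh)$ set. We let $F_\Sy(\Bh)$ be the realization given by Lemma \ref{lem:fraisse}(1). It is a copy of $\A$ by part (2). An isomorphism $h\colon\Bh\to\Bt$ identifies the systems defined in $\Bh$ and $\Bt$. Part (2) then gives an isomorphism $F_\Sy(\Bh)\to F_\Sy(\Bt)$ that is uniformly $\Delta^0_\alpha(\Bh\oplus h\oplus\Bt)$. This proves the second half of Theorem \ref{thm:main}.

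\section{The construction}

\subsection{The forcing notion}

An \emph{enumeration} of $\B$ is a bijection $g\colon\om\to\B$. We write $\B_g$ for the pullback of $\B$ along $g$, so that $g\colon\B_g\to\B$ is an isomorphism. A \emph{condition} is a finite injective tuple $p$ from $\B$, and $[p]$ is the set of enumerations extending $p$. These sets generate a Polish topology.

We use the standard properties of forcing, as proved in \cite[Section 3.1]{HMM} and \cite[Chapter 10]{AK}. Let $\varphi$ be a $\Sigma^0_\alpha$ formula with number variables, whose oracle is either $\B_g$ or $\B_g\oplus g'^{-1}g\oplus\B_{g'}$. There is a relation $\Vdash$ between conditions, or pairs of conditions, and instances of $\varphi$, such that:
\begin{enumerate}
\item[(F1)] Forcing is preserved when conditions are extended.
\item[(F2)] For comeager many $g$, or $(g,g')$, an instance is true if and only if it is forced by some initial segment.
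\item[(F3)] $\Vdash$ is $\Sc_\alpha$-definable in $\B$, by formulas that depend only on $\varphi$.
\end{enumerate}
If the oracle is $X\oplus g$ for a fixed set $X$, then (F1) and (F2) hold and $\Vdash$ is $\Sigma^0_\alpha(X)$.

The sets we work with need not have the Baire property. We use two facts that hold for arbitrary sets. A non-meager set is non-meager in every nonempty open subset of some basic open set. A product of two non-meager sets is non-meager, by the Kuratowski--Ulam theorem \cite[8.41]{Kec}.

\begin{lemma}\label{lem:descent}
Let $\mathcal M$ and $\mathcal N$ be structures. Suppose that for non-meager many $g$ there is a $\Delta^0_\alpha(X\oplus g)$ isomorphism $\mathcal M\to\mathcal N$. Then there is a $\Delta^0_\alpha(X)$ isomorphism $\mathcal M\to\mathcal N$.
\end{lemma}

\begin{proof}
There are countably many formulas. So a single $\Sigma^0_\alpha$ formula $\chi(n,m)$ defines the graph of an isomorphism for all $g$ in a set $Y$ that is dense in some $[p]$, and on which (F2) holds. Given $q\supseteq p$ and $n$, some extension of $q$ forces $\chi(n,m)$ and $\chi(m',n)$ for some $m,m'$. Using the complete $\Delta^0_\alpha(X)$ set, build an increasing sequence of conditions above $p$ that does this for each $n$ in turn, and collect the pairs found. Each of these conditions extends to a member of $Y$, so any finitely many of the pairs belong to an isomorphism. Hence all of them together form an isomorphism.
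\end{proof}

The next lemma is a form of the theorem of \cite{AKMS,Chi}.

\begin{lemma}\label{lem:definable}
Let $W\subseteq\B^{<\om}\times\om$. If $g^{-1}(W)$ is c.e.\ in $\B_g$ for non-meager many $g$, then $W$ is $\Sc_1$-definable with parameters.
\end{lemma}

\begin{proof}
A single $\Sigma^0_1$ formula $\chi$ defines $g^{-1}(W)$ for all $g$ in a set that is dense in some $[p]$, and on which (F2) holds. Then $(\bar c,m)\in W$ if and only if there are $q\supseteq p$ and $\bar n$ with $q(\bar n)=\bar c$ and $q\Vdash\chi(\bar n,m)$. Now apply (F3).
\end{proof}

\subsection{The definition of the interpretation}\label{sec:def}

Fix a $\Delta^0_\alpha$ construction $f$ from $\B$ to $\A$, and write $\A_g=f(\B_g)$. By (C1), there are a non-meager set $Y$ of enumerations and a $\Sigma^0_\alpha$ formula that defines, from $\B_g$, the set of true literals of $\A_g$ for each $g\in Y$. Removing a meager set, we may assume that (F2) holds for this formula on $Y$. We write $p\Vdash\ell(\bar n)$ for its forcing relation.

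For $g,g'\in Y$, use (C2) to choose an isomorphism $\theta_{g,g'}\colon\A_g\to\A_{g'}$ that is $\Delta^0_\alpha(\B_g\oplus g'^{-1}g\oplus\B_{g'})$. Since $Y\times Y$ is non-meager, a single formula defines the graph of $\theta_{g,g'}$, and satisfies (F2), on a non-meager set $Z\subseteq Y\times Y$. We write $(p,q)\Vdash n\mapsto m$ for its forcing relation. Fix $p_0,q_0$ such that $Z$ is non-meager in every nonempty open subset of $[p_0]\times[q_0]$. In particular, $Y\cap[p_0]$ is non-meager, and
\begin{equation}\label{eq:dense}
\text{every $(p,q)$ extending $(p_0,q_0)$ extends to a member of $Z$.}
\end{equation}
The parameters of our interpretation are $\bar b=p_0q_0$.

\begin{definition}
A \emph{node} is a triple $(0,p,\bar n)$ with $p\supseteq p_0$, or a triple $(1,q,\bar m)$ with $q\supseteq q_0$, where $\bar n,\bar m\in\om^{<\om}$. Its length is that of its last entry. Two nodes $(0,p,\bar n)$ and $(1,q,\bar m)$ of equal length are \emph{linked} if $(p,q)\Vdash n_k\mapsto m_k$ for every $k$. Let $D$ be the set of nodes that are linked to some node, and let $\approx$ be the equivalence relation on $D$ generated by the links.

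For $d=(i,p,\bar n)\in D$, put $d\res\sigma=(i,p,\bar n\circ\sigma)$. Define
\[
d\to_\sigma d'\iff d\res\sigma\approx d',\qquad\quad
d\vdash\ell\iff(\exists p'\supseteq p)\ p'\Vdash\ell(\bar n).
\]
We call this type system $\Sy$.
\end{definition}

Restrictions of linked nodes are linked. So $D$ is closed under restriction, and restriction respects $\approx$. All nodes of length $0$ lie in $D$ and are equivalent. By (F3), being linked is $\Sc_\alpha$-definable in $(\B,\bar b)$. The other relations are obtained from forcing by finite conjunctions, existential quantifiers and c.e.\ disjunctions, so they are $\Sc_\alpha$-definable as well.

\subsection{Verifications}

We first show that a code does not change when its condition grows, and that it determines an atomic type.

\begin{lemma}\label{lem:atomic}
Let $d=(i,p,\bar n)\in D$.
\begin{enumerate}
\item If $p'\supseteq p$, then $(i,p',\bar n)\in D$ and $(i,p',\bar n)\approx d$.
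\item If $d\approx d'$ and $d\vdash\ell$, then $d'\vdash\ell$.
\item We do not have both $d\vdash\ell$ and $d\vdash\neg\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), any node linked to $d$ is linked to $(i,p',\bar n)$. This gives (1).

For the rest, suppose by symmetry that $i=0$, and let $d$ be linked to $d'=(1,q,\bar m)$. Suppose that $p'\supseteq p$ forces $\ell(\bar n)$. By \eqref{eq:dense}, take $(g,g')\in Z$ extending $(p',q)$. Then $\A_g\models\ell(\bar n)$ and $\theta_{g,g'}(\bar n)=\bar m$, so $\A_{g'}\models\ell(\bar m)$. Hence some $q'\supseteq q$ forces $\ell(\bar m)$. Thus $\vdash$ is preserved by links, and (2) follows.

If in addition some $p''\supseteq p$ forced $\neg\ell(\bar n)$, take $(g,g')\in Z$ extending $(p'',q')$. Then $\theta_{g,g'}$ would send a tuple satisfying $\neg\ell$ to one satisfying $\ell$. This proves (3).
\end{proof}

The next lemma takes the place of functoriality. Say that $(i,p',\bar n')$ \emph{extends} $(i,p,\bar n)$ if $p'\supseteq p$ and $\bar n$ is an initial segment of $\bar n'$.

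\begin{lemma}\label{lem:forth}
If $c\approx d$ and $d^+\in D$ extends $d$, then some $c^+\in D$ extends $c$ and satisfies $c^+\approx d^+$.
\end{lemma}

\begin{proof}
By induction on the length of a chain of links, we may assume that $c$ and $d$ are linked. Say $c=(0,p,\bar n)$, $d=(1,q,\bar m)$ and $d^+=(1,q^+,\bar m\bar k)$; the other case is symmetric. Take $(g,g')\in Z$ extending $(p,q^+)$. Then $\theta_{g,g'}(\bar n)=\bar m$. Let $\bar l=\theta_{g,g'}^{-1}(\bar k)$. By (F2), there are initial segments $p'\supseteq p$ of $g$ and $q'\supseteq q^+$ of $g'$ such that $c^+=(0,p',\bar n\bar l)$ is linked to $(1,q',\bar m\bar k)$. The latter is equivalent to $d^+$ by Lemma \ref{lem:atomic}(1).
\end{proof}

For $g\in Y\cap[p_0]$, say that a tuple $\bar n$ of $\A_g$ \emph{realizes} $d$ if there is $p\subseteq g$ with $(0,p,\bar n)\in D$ and $(0,p,\bar n)\approx d$.

\begin{lemma}\label{lem:realizes}
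There is a non-meager set $Y^*\subseteq Y\cap[p_0]$ such that this makes $\A_g$ a realization of $\Sy$ for every $g\in Y^*$.
\end{lemma}

\begin{proof}
We check the three clauses, discarding countably many meager sets on the way.

Suppose that $\bar n$ realizes $d$, as witnessed by $p$. By Lemma \ref{lem:atomic}(1), all nodes $(0,p',\bar n\circ\sigma)\in D$ with $p'\subseteq g$ are equivalent to $(0,p,\bar n\circ\sigma)$, and hence to $d\res\sigma$. This is the first half of (R2). Any literal true of $\bar n$ in $\A_g$ is forced by an initial segment of $g$. So the second half follows from parts (2) and (3) of Lemma \ref{lem:atomic}.

For (R3), suppose that $(0,p,\bar n)\approx d'\res\iota$. For each $p'\supseteq p$, apply Lemma \ref{lem:forth} to $(0,p',\bar n)\approx d'\res\iota$ and to the extension $d'$. We obtain $p''\supseteq p'$ and $\bar l$ with $(0,p'',\bar n\bar l)\approx d'$. So the set of such $p''$ is dense above $p$, and all but meager many $g\in[p]$ meet it. There are only countably many triples $(p,\bar n,d')$.

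For (R1), fix $\bar n$. By \eqref{eq:dense} and (F2), the conditions $p$ with $(0,p,\bar n)\in D$ are dense above $p_0$. So for all but meager many $g$, every tuple realizes a code. Every code is realized, by (R3) for the empty tuple.
\end{proof}

Since $\A_g\cong\A$, the system $\Sy$ is an orbit interpretation of $\A$ in $(\B,\bar b)$. So far it is related to $f$ only on some generic copies. We now pass to all copies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j\colon(\Bh,\bar c)\to(\B,\bar b)$ be an isomorphism. The enumerations $u$ of $\Bh$ with $ju\in Y^*$ form a non-meager set. Fix such a $u$, and note that $\Bh_u=\B_{ju}$.

By Lemma \ref{lem:realizes}, $f(\Bh_u)$ is a realization of the system defined in $(\Bh,\bar c)$. In it, $\bar n$ realizes $d$ if and only if $(0,p,\bar n)\approx d$ for some initial segment $p$ of $u$. This relation does not mention $j$ and is $\Sigma^0_\alpha(\Bh\oplus u)$. The structure $f(\Bh_u)$ is $\Delta^0_\alpha(\Bh\oplus u)$ by (C1). By Lemma \ref{lem:fraisse}(2), there is a $\Delta^0_\alpha(\Bh\oplus u)$ isomorphism from $f(\Bh_u)$ to $F_\Sy(\Bh,\bar c)$. By (C2), there is also one from $f(\Bh)$ to $f(\Bh_u)$.

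So for non-meager many $u$ there is a $\Delta^0_\alpha(\Bh\oplus u)$ isomorphism from $f(\Bh)$ to $F_\Sy(\Bh,\bar c)$. Neither structure depends on $u$, and Lemma \ref{lem:descent} finishes the proof.
\end{proof}

\subsection{Functors}

For a functor, the links can be chosen so that each code has only one realization. We record slightly more for later use. Let $e\colon\Dom\to F(\B)$ be an interpretation with parameters whose domain consists of pairs $(p,n)$, with $p$ a condition. We say that $e$ \emph{tracks} $F$ at an enumeration $g$ if for each $n$ there is $p\subseteq g$ with $(p,n)\in\Dom$, and $F(g)(n)=e(p,n)$ for every such $p$.

\begin{proposition}\label{prop:tracks}
The interpretation in Theorem \ref{thm:functor} exists, and it can be chosen to track $F$ at non-meager many enumerations.
\end{proposition}

\begin{proof}
We may assume that $\A=F(\B)$. For each $g$, the isomorphism $F(g)\colon\A_g\to\A$ is $\Delta^0_\alpha(\B\oplus g)$. When choosing $Y$ in Section \ref{sec:def}, we also arrange that a single formula defines the graph of $F(g)$, and satisfies (F2), for all $g\in Y$. Then for each $n$, the function $g\mapsto F(g)(n)$ is locally constant on $Y$. We take
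\[
\theta_{g,g'}=F(g'^{-1}g)=F(g')^{-1}F(g)
\]
and proceed as before.

Suppose that $(0,p,\bar n)$ and $(1,q,\bar m)$ are linked, and let $g\in Y\cap[p]$ and $g'\in Y\cap[q]$. We claim that $F(g)(\bar n)=F(g')(\bar m)$. The equation holds when $(g,g')\in Z$. By \eqref{eq:dense}, members of $Z$ lie arbitrarily close to $(g,g')$, so the claim follows from local constancy.

Thus for $d=(i,p,\bar n)\in D$, the tuple $e(d)=F(g)(\bar n)$ is the same for all $g\in Y\cap[p]$, and it depends only on the $\approx$-class of $d$. If $g\in Y^*$ and $\bar n$ realizes $d$ in $\A_g$, then $F(g)(\bar n)=e(d)$. So each code has exactly one realization.

Let $\Dom=\{(p,n):(0,p,n)\in D\}$, and regard $e$ as a map on $\Dom$. It tracks $F$ at every $g\in Y^*$, and in particular it is onto $\A$. For $c_0,\dots,c_{k-1}\in\Dom$, we have $\A\models\ell(e(c_0),\dots,e(c_{k-1}))$ if and only if some $d\in D$ of length $k$ satisfies $d\vdash\ell$ and has its $i$th entry equivalent to $c_i$ for each $i<k$. This is a $\Sc_\alpha$ condition. So $e$ is a $\Dc_\alpha$ interpretation $\I$ of $\A$ in $(\B,\bar b)$.

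Finally, $F_\I(\Bh,\bar c)$ is a realization of the system defined in $(\Bh,\bar c)$, in which a code is realized by the tuple of its entries. This relation is $\Sigma^0_\alpha(\Bh)$. By Lemma \ref{lem:fraisse}(2) and Theorem \ref{thm:main}, $F_\I(\Bh,\bar c)$ is $\Delta^0_\alpha(\Bh)$-isomorphic to $F(\Bh)$.
\end{proof}

\subsection{Bi-interpretations}

In this subsection $\alpha=1$.

\begin{lemma}\label{lem:composite}
Let $F\colon\Iso(\B)\to\Iso(\A)$ and $G\colon\Iso(\A)\to\Iso(\B)$ be pointwise computable functors, with $\A=F(\B)$. Let $\epsilon\colon GF\to\mathrm{id}$ be a natural isomorphism with each $\epsilon_{\Bh}$ computable in $\Bh$. Let $e\colon\Dom\to\A$ and $e'\colon\Dom'\to G(\A)$ be effective interpretations with parameters, in $\B$ and $\A$, that track $F$ and $G$ at non-meager many enumerations. Then the graph of $\epsilon_\B\circ e'\circ\tilde e$ is $\Sc_1$-definable in $\B$ with parameters.
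\end{lemma}

\begin{proof}
Fix $g$ at which $e$ tracks $F$. By Lemma \ref{lem:definable}, it is enough to show that the pullback of the graph to $\B_g$ is c.e.\ in $\B_g$. We read tuples from $\B$ in $\B_g$ by way of $g$, and tuples from $\A$ in $F(\B_g)$ by way of $F(g)$.

The graph of $e$ is then c.e.\ in $\B_g$. Indeed, $c\in\Dom$ is sent to $n$ if and only if $e(c)=e(p,n)$ for some initial segment $p$ of $g$. In $\B_g$ these segments are the tuples $(0,\dots,r-1)$, and equality of values of $e$ is $\Sc_1$ with parameters.

It remains to treat $\epsilon_\B\circ e'$. For an enumeration $k$ of $\A$, let $\A^k$ be the pullback of $\A$ along $k$, and put $t_k=F(g)^{-1}k\colon\A^k\to F(\B_g)$. Naturality gives
\[
g^{-1}\,\epsilon_\B\,G(k)=\epsilon_{\B_g}\,G(t_k).
\]
Since $\A^k\leq_T\B_g\oplus t_k$, the right side is computable in $\B_g\oplus t_k$. So there are a Turing functional $\Phi$, a condition $q_1$, and a set $Y'$ dense in $[q_1]$, such that for every $k\in Y'$ the map $e'$ tracks $G$ at $k$ and $\Phi^{\B_g\oplus t_k}=g^{-1}\epsilon_\B G(k)$.

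We claim that for $c\in\Dom'$, we have $g^{-1}\epsilon_\B e'(c)=n$ if and only if there is $(q,m)\in\Dom'$ with
\[
q\supseteq q_1,\qquad e'(q,m)=e'(c),\qquad\Phi^{\B_g\oplus F(g)^{-1}q}(m)=n.
\]
Given such a pair, take $k\in Y'$ extending $q$. Then $G(k)(m)=e'(c)$, so $n=g^{-1}\epsilon_\B e'(c)$. Conversely, take any $k\in Y'\cap[q_1]$ and let $m=G(k)^{-1}(e'(c))$. Choose $q^*\subseteq k$ with $(q^*,m)\in\Dom'$, and extend it along $k$ past $q_1$ and past the use of the computation. To cover this last step, note that we may assume from the start that $\Dom'$ is closed under extending conditions. This holds for the interpretations of Proposition \ref{prop:tracks}, by Lemma \ref{lem:atomic}(1), and these are the only ones to which we apply the present lemma.

The set $\Dom'$ and equality of values of $e'$ are $\Sc_1$ in $\A$ with parameters. So they are c.e.\ in $F(\B_g)$, which is computable in $\B_g$. Hence the displayed condition is c.e.\ in $\B_g$.
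\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bi}]
The functor $F$ is pointwise computable and fully faithful. We may assume that $\A=F(\B)$. For each copy $\Ah$, apply essential surjectivity with $X=\Ah$ to choose $G(\Ah)\leq_T\Ah$ and an $\Ah$-computable isomorphism $\eta_{\Ah}\colon F(G(\Ah))\to\Ah$. For $h\colon\Ah\to\At$, define $G(h)$, and for a copy $\Bh$ of $\B$, define $\epsilon_{\Bh}\colon G(F(\Bh))\to\Bh$, by
\[
F(G(h))=\eta_{\At}^{-1}\,h\,\eta_{\Ah},\qquad F(\epsilon_{\Bh})=\eta_{F(\Bh)}.
\]
Since $F$ is full on each $\Iso_X(\B)$, the map $G(h)$ is computable in $\Ah\oplus h\oplus\At$, and $\epsilon_{\Bh}$ is computable in $\Bh$. Since $F$ is faithful, $G$ is a functor and $\epsilon$ is natural. The family $\eta$ is natural by the definition of $G$.

Apply Proposition \ref{prop:tracks} to $F$ and $G$ to obtain $e\colon\Dom\to\A$ and $e'\colon\Dom'\to G(\A)$. Our two interpretations are $e$ and $\epsilon_\B\circ e'$. By Lemma \ref{lem:composite}, the composite $\epsilon_\B\circ e'\circ\tilde e$ is definable in $\B$.

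For the other composite, transport $e$ along the isomorphism $\epsilon_\B\colon G(\A)\to\B$. The result is an interpretation of $F(G(\A))$ in $G(\A)$, namely
\[
e_1=F(\epsilon_\B)^{-1}\circ e\circ\tilde\epsilon_\B=\eta_\A^{-1}\circ e\circ\tilde\epsilon_\B.
\]
It tracks $F$ at $g$ whenever $e$ tracks $F$ at $\epsilon_\B\,g$. Now apply Lemma \ref{lem:composite} with the roles of $F$ and $G$ exchanged, and with $\eta$ in place of $\epsilon$. It shows that $\eta_\A\circ e_1\circ\tilde e'=e\circ\tilde\epsilon_\B\circ\tilde e'$ is definable in $\A$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Given the bijections $\beta_X$, let $f$ be a construction that induces them. For $h\colon\Bh\to\Bt$, let $F(h)$ be the unique isomorphism $f(\Bh)\to f(\Bt)$. This defines a functor, and it is pointwise computable by (C2). There is at most one isomorphism between two copies of either structure. So $F$ is fully faithful on $\Iso_X(\B)$ because $\beta_X$ is injective, and essentially surjective because $\beta_X$ is onto. Theorem \ref{thm:bi} applies.

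Conversely, suppose that $\A$ and $\B$ are effectively bi-interpretable with parameters. By rigidity, the parameters have a unique location in each copy and are preserved by all isomorphisms. So the two interpretations induce maps between $\Cop_X(\B)$ and $\Cop_X(\A)$ that are compatible as $X$ varies. These maps are mutually inverse, because the definable composites are $X$-computable isomorphisms in every $X$-computable copy.
\end{proof}

\section{Automorphism groups and Borel reductions}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Expand $\A$ and $\B$ by a predicate for each orbit of tuples, obtaining $\A^*$ and $\B^*$. The automorphism groups are unchanged, and the new predicates are $L_{\om_1\om}$-definable. Enlarge $Z$ so that it computes both expansions and their languages. For $X\geq_TZ$, any two $X$-computable copies of $\B^*$ are $X$-computably isomorphic by back-and-forth, and likewise for $\A^*$.

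For each copy $\Bh$ of $\B^*$, choose an isomorphism $\gamma_{\Bh}\colon\Bh\to\B^*$ computable in $\Bh\oplus Z$. Define
\[
F(\Bh)=\A^*,\qquad F(h)=H(\gamma_{\Bt}\,h\,\gamma_{\Bh}^{-1})\quad\text{for }h\colon\Bh\to\Bt.
\]
For $X\geq_TZ$, the map $H$ is a bijection between the $X$-computable automorphisms of the two structures. So $F$ restricts to an equivalence from $\Iso_X(\B^*)$ to $\Iso_X(\A^*)$. Apply Theorem \ref{thm:bi} relative to $Z$, and replace the new predicates by their definitions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:borel}]
Since isomorphism on $\mathbb K'$ is Borel, the map sending a pair of structures in $\mathbb K'$ to the closed set of isomorphisms between them is Borel \cite[Theorem 7.1.2]{BK}. By the selection theorem \cite[12.13]{Kec}, there is a Borel function choosing an isomorphism $f(\Bh)\to f(\Bt)$ whenever one exists. Relative to some oracle, this function and $f$ are both $\Delta^0_\alpha$ for some $\alpha$.

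In Section \ref{sec:def} we may therefore use the same two formulas for every $\B\in\mathbb K$, with $Y$ and $Z$ comeager and $p_0=q_0=\emptyset$. By (F3), the formulas defining $\Sy$ do not depend on $\B$. By Lemma \ref{lem:realizes}, $\Sy$ has a realization on some $f(\B_g)$, which is isomorphic to $f(\B)$.
\end{proof}

\section{An example}

We finish by showing that orbit interpretations are needed in Theorem \ref{thm:main}, and that rigidity is needed in Corollary \ref{cor:rigid}.

\begin{proposition}\label{prop:example}
There are computable structures $\A$ and $\B$ and a $\Delta^0_1$ construction $f$ from $\B$ to $\A$ such that:
\begin{enumerate}
\item $f$ induces a bijection $\Cop_X(\B)\to\Cop_X(\A)$ for every $X$.
\item No effective interpretation with parameters satisfies the conclusion of Theorem \ref{thm:functor} for $f$.
\item $\A$ and $\B$ are not effectively bi-interpretable with parameters.
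\end{enumerate}
\end{proposition}

\begin{proof}
Fix an enumeration of a non-computable c.e.\ set $K$. Let $\B$ be the disjoint union of two-element sets $U_n$, each named by a predicate. Let $\A$ be the disjoint union of directed $4$-cycles $V_n$, also named. Both structures have further predicates $P_{n,s}$, which are empty unless $n$ enters $K$ at stage $s$. In that case $P_{n,s}$ holds of one element of $U_n$ in $\B$, and of one pair of opposite vertices of $V_n$ in $\A$.

Given $\Bh$, let $f(\Bh)$ have a cycle $\mathbb Z/4$ for each $n$. Its even vertices lie over the smaller element of $U_n$ and its odd vertices over the larger, and the predicates are pulled back. An isomorphism between copies of $\B$ lifts computably, by rotating each cycle through $0$ or $1$ steps. So $f$ is a construction. Identifying opposite vertices gives a construction in the other direction, which is inverse to $f$ on each $\Cop_X$. This proves (1).

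For (2), suppose that $\I$ is such an interpretation, with domain $\Dom$. For each enumeration $g$, compose the given isomorphism with the projection $f(\B_g)\to\B_g$. This yields a map $\pi_g\colon\Dom\to\B$ whose pullback to $\B_g$ has a graph c.e.\ in $\B_g$. It sends the interpreted cycle $V_n$ onto $U_n$, its fibers are the pairs of opposite vertices, and it preserves each $P_{n,s}$.

A single $\Sigma^0_1$ formula defines these graphs, and satisfies (F2), for all $g$ in a dense subset $Y$ of some $[p]$. Let $Q(c,z)$ say that $\pi_g(c)=z$ for some $g\in Y$. As in Lemma \ref{lem:definable}, $Q$ is $\Sc_1$-definable with parameter $p$.

Let $C$ be the set of $n$ such that some $c$ representing a vertex of $V_n$ is $Q$-related to both elements of $U_n$. Then $C$ is c.e. It is disjoint from $K$, because each $\pi_g$ preserves the predicates $P_{n,s}$. As $K$ is not computable, infinitely many $n$ lie outside $K\cup C$. Choose one for which $U_n$ contains no entry of $p$ and no parameter of $\I$.

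The transposition $\tau$ of $U_n$ is an automorphism of $\B$ that preserves $\I$ and $Q$. On $V_n$, the relation $Q$ is the graph of $\pi_g$ for any $g\in Y$. So $\tau$ induces an automorphism of the interpreted cycle $V_n$ that has order at most $2$ and exchanges the two pairs of opposite vertices. But every automorphism of a directed $4$-cycle that exchanges these pairs has order $4$. This is a contradiction.

For (3), a bi-interpretation with parameters would embed an open subgroup of $\Aut(\A)$ into $\Aut(\B)$. Every open subgroup of $\Aut(\A)$ has an element of order $4$, since $K$ is coinfinite, whereas $\Aut(\B)$ has exponent $2$.
\end{proof}

\end{document}
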